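\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}

\let\div\relax
\DeclareMathOperator\div{div}
\DeclareMathOperator\curl{curl}
\newcommand\dd{\partial}
\newcommand\grad{\nabla}
\newcommand\Rt{{\mathbb R^3}}
\newcommand\eps{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title[Explicit bounds for the Navier-Stokes equations]{Explicit double exponential bounds for the Navier-Stokes equations in weighted critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study classical solutions of the three-dimensional Navier-Stokes equations with $\|r^{1-\frac3q}u\|_{L_t^\infty L_x^q}\leq A$, where $r$ is the distance to an axis. For every $q\in[3,\infty)$ and every $\kappa>14$ we bound the solution by $\exp\exp(CA^\kappa)$. In the unweighted case $q=3$ any $\kappa>12$ is allowed; the previous exponent was $805$. For $q\in(\frac52,3)$ we dispense with axial symmetry: a weighted bound about a single point, which is supercritical everywhere else, gives a double exponential estimate near that point. The proof rests on a finite speed of propagation for the boundary of the region where the vorticity is subcritical, and on two Carleman inequalities that transport smallness up to this boundary.
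\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the incompressible Navier-Stokes equations at unit viscosity,
\begin{equation}\label{NS}
\dd_tu-\Delta u+u\cdot\grad u+\grad p=0,\qquad\div u=0,
\end{equation}
on $[0,T]\times\Rt$. A solution is called classical if it is smooth and all derivatives of $u$ and $p$ belong to $L_t^\infty L_x^2$.

Escauriaza, Seregin, and \v Sver\'ak \cite{ess} showed that a bound $\|u\|_{L_t^\infty L_x^3}\leq A$ prevents blowup. Tao \cite{tao} made this effective by estimating $t^{1/2}|u|$ by $\exp\exp\exp(A^{O(1)})$, and Barker and Prange \cite{bp} developed a physical space version of his argument. Palasek \cite{palasek} removed one exponential under the hypothesis
\begin{equation}\label{critical}
\|r^{1-\frac3q}u\|_{L_t^\infty L_x^q}\leq A,\qquad r=\sqrt{x_1^2+x_2^2},
\end{equation}
when $q\in(3,\infty)$, or when $q\in(2,3]$ and $u$ is axisymmetric. There the power of $A$ is unspecified and depends on $q$. (Barker \cite{barker} has questioned one step of that proof; we do not use its results.) For axisymmetric solutions, related estimates can also be derived from the equation for the swirl \cite{ctz,op}. Very recently Liu and Meng \cite{lm} treated $q=3$ without symmetry and obtained the bound $\exp\exp(CA^{805})$.

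The power of $A$ is what determines the blowup rate in these results. We reduce it from $805$ to any number above $12$, and we keep it bounded as $q$ ranges over $[3,\infty)$. We also remove the symmetry assumption in part of the range $q<3$. Throughout, $A\geq2$, and we distinguish three cases.
\begin{itemize}
\item[(A)] $3\leq q<\infty$ and \eqref{critical} holds. We set
\[
\kappa_q=\begin{cases}4q,&3\leq q\leq\frac72,\\ \frac{2q}{q-3},&\frac72\leq q\leq4,\\ \min(2q,12),&4\leq q<\infty.\end{cases}
\]
Thus $\kappa_3=12$, and $\kappa_q\leq14$ for every $q$.
\item[(B)] $2<q\leq3$, \eqref{critical} holds, and $|u|$ is axisymmetric. We set $\kappa_q=\frac{2q}{q-2}$.
\item[(C)] $\frac52<q<3$ and, for one point $x_0\in\Rt$,
\begin{equation}\label{point}
\big\||x-x_0|^{1-\frac3q}u\big\|_{L_t^\infty L_x^q}\leq A.
\end{equation}
We set $\kappa_q=\frac{4q}{2q-5}$.
\end{itemize}

\begin{theorem}\label{regtheorem}
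Let $u$ be a classical solution of \eqref{NS} on $[0,T]\times\Rt$ satisfying \textup{(A)}, \textup{(B)}, or \textup{(C)}. For every $\kappa>\kappa_q$ and $j\geq0$ there is $C=C(q,\kappa,j)$ such that, with $F=\exp\exp(CA^\kappa)$,
\[
|\grad^ju(t,x)|\leq Ft^{-\frac{j+1}2},\qquad0<t\leq T.
\]
This holds for all $x\in\Rt$ in cases \textup{(A)} and \textup{(B)}, and for $|x-x_0|\leq t^{1/2}/F$ in case \textup{(C)}.
\end{theorem}

\begin{theorem}\label{blowuptheorem}
Let $u$ be a solution of \eqref{NS} which is classical on compact subintervals of $[0,T_*)$ and blows up at $T_*<\infty$. Suppose that $3\leq q<\infty$, or that $2<q\leq3$ and $|u|$ is axisymmetric. Then, with $\kappa_q$ as in \textup{(A)} or \textup{(B)} respectively,
\[
\limsup_{t\uparrow T_*}\frac{\|r^{1-\frac3q}u(t)\|_{L^q}}{(\log\log\frac1{T_*-t})^c}=\infty\qquad\text{for every }0<c<1/\kappa_q.
\]
If $\frac52<q<3$ and $u$ is unbounded near $(T_*,x_0)$, the same holds without symmetry, with $|x-x_0|$ in place of $r$ and $\kappa_q$ as in \textup{(C)}.
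\end{theorem}

When $q<3$, \eqref{critical} implies \eqref{point} at every point $x_0$ of the axis. For $q>\frac52$ the conclusion of \cite{palasek} therefore holds on the axis with no symmetry at all. Some restriction on $x$ is natural here, since for $q<3$ the weight tends to zero away from the axis. Note that \eqref{point} is supercritical at every point other than $x_0$, so no region of regularity is available at the outset.

\begin{remark}
The bound one would most like to have is a single exponential. A backward discretely self-similar singularity with $L^3$ profile would rule out anything better, because $\|u(t)\|_{L^3}^3$ then grows logarithmically near the singular point \cite{bp}; a discretely self-similar singularity has been announced by Alp\"oge and Buckmaster (see \cite[Section 1.3]{lr}). We do not prove a single exponential bound. Nor do we claim that the exponents $\kappa_q$, or the threshold $\frac52$, are optimal.
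\end{remark}

As in \cite{tao}, the task is to show that a solution which is extremely small at unit scale at the final time is regular. We start from a ball in which $u$ is bounded and enlarge it to radius about $R$, giving up a short time $\tau$ whenever its boundary meets a concentration. This is in the spirit of the stopping rule of Liu and Meng \cite{lm}. Our gain comes from the way a concentration is crossed.

We follow the \emph{front} $\xi(t)$, the largest radius such that the vorticity satisfies $|\omega|\leq(\xi(t)-|x|)^{-2}$ in $B(0,\xi(t))$. A maximum principle shows that the front can lose only a distance proportional to the local dissipation (Proposition \ref{front}). This is a pointwise relative of the moving cutoffs in \cite{othertao}. If the front fails to cross a concentration of unit size within time $\tau$, there is a moment around which its speed and the local enstrophy are $O(1/\tau)$ at all time scales. On the other hand, backward uniqueness makes $\omega$ decay into the ball at the exponential rate $R\tau$ per unit length. We carry this rate, with only a constant loss, all the way to the front, and reach a contradiction if $R\tau\gg1/\tau$. For $q=3$ there are about $A^3$ concentrations, so $\tau\approx A^{-3}$ and $R\approx A^6$. The smallness needed at the final time is $e^{-R^2}$, which explains the exponent $12$.

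Section \ref{prelim} collects standard tools. Section \ref{estimates} contains the nonlinear estimates and Section \ref{carleman} the linear ones. They are combined in Section \ref{theorems}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

We write $X\lesssim Y$ or $X=O(Y)$ for $|X|\leq CY$. The constant may depend on the number of derivatives involved, and on $q$ and $\kappa$ in statements that assume (A), (B), or (C). Balls are closed, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $Q(t,x;\rho)=[t-\rho^2,t]\times B(x,\rho)$. Sums in $\rho$ are dyadic. The Leray projection is $\mathbb P$. The vorticity $\omega=\curl u$ solves
\begin{equation}\label{vorticity}
\dd_t\omega-\Delta\omega=\omega\cdot\grad u-u\cdot\grad\omega.
\end{equation}
Wherever $|u|\leq B$ and $|\grad u|\leq B^2$, it therefore obeys
\begin{equation}\label{ineq}
|\dd_t\omega-\Delta\omega|\leq B|\grad\omega|+B^2|\omega|.
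\end{equation}

\subsection{Standard estimates}

We use the following facts, in which $Q=Q(t,x;\rho)$ and all functions are smooth.
\begin{itemize}
\item[(F1)] If $(u,p)$ solves \eqref{NS} and $\rho^{-2}\iint_Q(|u|^3+|p-c(t')|^{3/2})$ is below an absolute constant for some function $c$ of time, then $|\grad^ju|\lesssim\rho^{-1-j}$ on $Q(t,x;\rho/2)$ \cite{ckn,nrs}.
\item[(F2)] The same conclusion holds if $u$ solves \eqref{NS} and $|u|\leq\rho^{-1}$ on $Q$ \cite{serrin,csty}.
\item[(F3)] If \eqref{ineq} holds on $Q$ and $\rho\leq1/B$, then $|\omega(t,x)|+\rho|\grad\omega(t,x)|\lesssim\rho^{-5/2}\|\omega\|_{L^2(Q)}$ \cite{lsu}.
\item[(F4)] The Riesz transforms are bounded on $L^m(\langle x\rangle^{-s}dx)$ for $1<m<\infty$ and $0\leq s<3$ \cite{stein}. The kernels of $e^{t\Delta}\mathbb P$ and $e^{t\Delta}\mathbb P\div$ are $O((\sqrt t+|x|)^{-3})$ and $O((\sqrt t+|x|)^{-4})$ respectively \cite{lemarie}.
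\end{itemize}

Fix a radial $\psi\in C_c^\infty(B(0,1))$ of integral one and let $\psi_d=d^{-3}\psi(\cdot/d)$. The kernel of $\psi_d*\mathbb P\div$ is $O((d+|x|)^{-4})$. By Newton's theorem, $\delta_0-\psi_d=-\Delta G_d$ with $G_d$ supported in $B(0,d)$. By scaling, $\|\grad G_d\|_{L^1}\lesssim d$ and $\|\grad^2(G_d-G_{d/2})\|_{L^1}\lesssim1$. Since $-\Delta u=\curl\omega$, we obtain
\begin{equation}\label{bs1}
|u(x)-\psi_d*u(x)|\lesssim d\sup_{B(x,d)}|\omega|
\end{equation}
and, telescoping from scale $d$ to scale $2^{-n}d$ for any $n\geq1$,
\begin{equation}\label{bs2}
|\grad u(x)|\lesssim\sup_{B(x,d)}\big(d^{-1}|u|+n|\omega|+2^{-n}d|\grad\omega|\big).
\end{equation}
We also recall Hardy's inequality on a ball,
\begin{equation}\label{hardy}
\int_{B(x,\rho)}\frac{|w(z)|^2}{|z-x|^2}dz\lesssim\int_{B(x,\rho)}\big(|\grad w|^2+\rho^{-2}|w|^2\big).
\end{equation}

\subsection{Consequences of the weighted bounds}

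\begin{lemma}\label{weighted}
In case \textup{(C)}, and for every $x_0$ in cases \textup{(A)} and \textup{(B)}, we have at each time
\begin{equation}\label{count}
\sum_\rho\Big(\rho^{-2}\int_{B(x_0,\rho)}|u|\Big)^q\lesssim A^q.
\end{equation}
Put $\alpha=1-\frac3q$ in case \textup{(A)} and $\alpha=1-\frac2q$ in case \textup{(B)}. In these two cases, for all balls,
\begin{equation}\label{morrey}
\int_{B(x,\rho)}|u|^2\lesssim A^2\rho\min\Big(1,\frac\rho{r(x)}\Big)^{2\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
In case (B), the average of $|x-x_0|^{q-3}$ over a circle of radius $r$ about the axis is $O(r^{q-3})$, because $0\leq3-q<1$. Hence \eqref{point} holds for every $x_0$, with $O(A)$ in place of $A$. In all cases, H\"older's inequality now bounds $\rho^{-2}\int_{\rho/2<|x-x_0|\leq\rho}|u|$ by a constant times the weighted $L^q$ norm of $u$ on that annulus. In case (A) this uses $\|r^{\frac3q-1}\|_{L^{q'}(B(x_0,\rho))}\lesssim\rho^2$. Young's inequality for sequences gives \eqref{count}.

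In case (A), \eqref{morrey} is H\"older's inequality, as $r^{-2(q-3)/(q-2)}$ is locally integrable. In case (B), $\int_{B(x,\rho)}|u|^q$ is $O(A^q\rho^{3-q})$ if $r(x)\leq2\rho$. Otherwise it is $O(A^q\rho\,r(x)^{2-q})$, since the ball has $\gtrsim r(x)/\rho$ disjoint rotations. Apply H\"older's inequality once more.
\end{proof}

\section{Key estimates}\label{estimates}

\subsection{Weighted energy and decomposition of the solution}

We compare $u$ with a second classical solution $V$, which may be zero. Set
\[
w=u-V,\qquad\zeta(z)=\Big\langle\frac{z-x}\rho\Big\rangle^{-2},\qquad E_{x,\rho}(t)=\int\zeta|w|^2dz,\qquad D_{x,\rho}(t)=\int\zeta|\grad w|^2dz.
\]
The next lemma is a relative form of the weighted energy estimate of Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{fl}.

\begin{lemma}\label{energy}
There is an absolute $c>0$ such that if $I=[t_0,t_1]$ satisfies $|I|\leq\rho^2$, $\int_I\|V\|_{L^\infty}^2\leq1$, and $|I|E_{x,\rho}(t_0)^2\leq c\rho^4$, then
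\[
\sup_IE_{x,\rho}+\int_ID_{x,\rho}\lesssim E_{x,\rho}(t_0).
\]
\end{lemma}

\begin{proof}
We drop the subscripts. Write the difference of the pressures as $\pi_1+\pi_2$, the double Riesz transforms of $w\otimes w$ and of $V\otimes w+w\otimes V$. Then
\[
\tfrac12E'+D=\tfrac12\int|w|^2\Delta\zeta+\int\big(\tfrac12|w|^2+\pi_1+\pi_2\big)w\cdot\grad\zeta+\int(V\otimes w+w\otimes V):\grad(\zeta w).
\]
We have $|\grad\zeta|\lesssim\rho^{-1}\zeta^{3/2}$ and $|\Delta\zeta|\lesssim\rho^{-2}\zeta$. With $H=D+\rho^{-2}E$, Sobolev embedding gives $\|\zeta^{1/2}w\|_{L^6}^2\lesssim H$. By (F4) and interpolation, the terms containing $\frac12|w|^2+\pi_1$ are
\[
\lesssim\rho^{-1}\big\|\zeta|w|^2\big\|_{L^{6/5}}\|\zeta^{1/2}w\|_{L^6}\lesssim\rho^{-1}E^{3/4}H^{3/4}.
\]
Those containing $V$ or $\pi_2$ are $O(\|V\|_{L^\infty}E^{1/2}H^{1/2})$, again by (F4). Hence
\[
E'+D\leq C(\rho^{-2}+\|V\|_{L^\infty}^2)E+C\rho^{-4}E^3,
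\]
and we conclude by Gr\"onwall's inequality and continuity.
\end{proof}

\begin{lemma}\label{smoothing}
There is an absolute $\eps_0\in(0,\frac12)$ with the following property. If $\rho|V|\leq\eps_0$ on $[t-\rho^2,t]\times\Rt$ and $E_{x,\rho}(t-\rho^2)\leq\eps_0\rho$, then $|\grad^ju(t,x)|\lesssim\rho^{-1-j}$ for all $j\geq0$.
\end{lemma}

\begin{proof}
Normalize $\rho=1$ and $(t,x)=(0,0)$. Lemma \ref{energy} and interpolation give
\[
\int_{-1}^0\int_{B(0,2)}|u|^3\lesssim\eps_0^{3/2},\qquad\sup_{[-1,0]}\int\langle z\rangle^{-4}|u|^2dz\lesssim\eps_0.
\]
The first bound controls, in $L^{3/2}$, the pressure generated by $u\otimes u$ on $B(0,2)$. The second controls the oscillation on $B(0,1)$ of the remaining pressure. Now apply (F1).
\end{proof}

We construct $V$ by splitting the data according to amplitude, following Calder\'on \cite{calderon}.

\begin{prop}\label{decomposition}
Let $u$ be classical on $[-1,1]$ and satisfy \textup{(A)}, \textup{(B)}, or \textup{(C)}, with $x_0$ arbitrary in the first two cases. Let $A\leq R\leq A^\kappa$, and let $\mathcal D$ be $A^q$, $A^{q/(q-2)}$, or $A^qR^{3-q}$ respectively. If $\mathcal D\leq R$ and $A$ is large, there is a classical solution $V$ on $[0,1]$ with $|V|\leq1$ and
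\[
\int_0^1(E_{x_0,R}+D_{x_0,R})\,dt\leq(\log A)^{O(1)}\mathcal D.
\]
\end{prop}

\begin{proof}
Let $\eta=c/\log A$ with $c$ small. Write $u(-1)=f+g$, where $f$ is the restriction of $u(-1)$ to the set
\begin{align*}
&\{|u|>\eta r^{-(q-3)/(q-2)}\}&&\text{in case (A)},\\
&\{|u|>\eta\}\cap\{r\leq(A/\eta)^{q/(q-2)}\}&&\text{in case (B)},\\
&\{|u|>\eta\}\cup\{|x-x_0|>R^4\}&&\text{in case (C)}.
\end{align*}
Let $\zeta$ be the weight with center $x_0$ and scale $R$. Since $|u|^2\leq h^{2-q}|u|^q$ wherever $|u|>h$, we find $\int\zeta|f|^2\lesssim\eta^{-O(1)}\mathcal D$. In case (C) this uses $\zeta|x-x_0|^{3-q}\lesssim R^{3-q}$. There the exterior region contributes $O(R^2A^2R^{-4})$, because $\int_{B(x_0,\rho)}|u|^2\lesssim A^2\rho$.

For some $\gamma=\gamma(q)\in(0,1)$, and all $x$,
\[
\rho^{-3}\int_{B(x,\rho)}|g|\lesssim\begin{cases}\eta\rho^{-\gamma},&\rho\leq1,\\ \min(\eta,R^4/\rho),&\rho\geq1.\end{cases}
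\]
For $\rho\leq1$ this follows from the pointwise bound on $g$, except far from the axis in case (B), where \eqref{morrey} gives it with $\gamma=2/q$. The bound by $\eta$ for $\rho\geq1$ follows by covering. The bound by $R^4/\rho$ comes from \eqref{morrey}, or from the support of $g$ in case (C). By (F4),
\[
\|e^{s\Delta}\mathbb Pg\|_{L^\infty}\lesssim\eta s^{-\gamma/2}+\eta\log A\lesssim cs^{-\gamma/2},\qquad0<s\leq2.
\]
For such $s$ we have $\int_0^s(s-s')^{-1/2}(s')^{-\gamma}ds'\lesssim s^{-\gamma/2}$. Picard iteration therefore yields a mild solution on $[-1,1]$ with $V(-1)=\mathbb Pg$ and $\|V(t)\|_{L^\infty}\lesssim c(t+1)^{-\gamma/2}$. Since $g\in L^2$, it is continuous in $L^2$ and classical on compact subintervals of $(-1,1]$. Finally $w(-1)=\mathbb Pf$, so $E_{x_0,R}(-1)\lesssim\int\zeta|f|^2$ by (F4). Apply Lemma \ref{energy} with $\rho=R$ and let $t_0\downarrow-1$.
\end{proof}

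\subsection{Local total speed}

In this subsection and the next, $u$ and $V$ are classical on $[0,1]$ and $|V|\leq1$. We measure the local enstrophy by
\[
\mu(t,x)=\int\frac{|w(t,z)|^2}{|z-x|^2}dz.
\]
Clearly $E_{x,\rho}\leq\rho^2\mu(\cdot,x)$. In the other direction, \eqref{hardy} gives
\begin{equation}\label{mubound}
\mu(t,x)\lesssim D_{x_1,\rho}(t)+\rho^{-2}E_{x_1,\rho}(t)\qquad\text{if }|x-x_1|\leq5\rho.
\end{equation}
For a compact set $S$, define the continuous functions
\[
\mu_S(t)=1+\sup_S\mu(t,\cdot),\qquad N_S(t)=1+\sup_S\big(|u|+|\grad u|^{1/2}+|\grad^2u|^{1/3}\big).
\]
Part (i) below is a local version of the bounded total speed property \cite{fgt,othertao}.

\begin{lemma}\label{speed}
The following hold with absolute constants.
\begin{enumerate}
\item[(i)] $\int_{1/4}^1N_S\,dt\lesssim\int_0^1\mu_S\,dt$.
\item[(ii)] If $\int_0^1\mu(t,x)\,dt\leq\eps_0^2/2$, then $|u(t,x)|+|\grad u(t,x)|\lesssim1$ for $t\in[\frac14,1]$.
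\item[(iii)] Let $1/M\leq d\leq M$, and let $I\subset[0,1]$ be an interval with $0<|I|\leq d/M$ and $\int_I\mu(t,x)\,dt\leq M|I|$. Then for every $t\in I$,
\[
|u(t,x)|\lesssim(M/d)^{1/2}+d\sup_{B(x,d)}|\omega(t)|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $L\geq2$ and $t\geq\frac14$. If $\mu_S(t-L^{-2})\leq\eps_0L$, then Lemma \ref{smoothing} with $\rho=1/L$ gives $N_S(t)\leq CL$. Hence $|\{t\geq\frac14:N_S>CL\}|\leq|\{\mu_S>\eps_0L\}|$. Integrate in $L$.

(ii) There is $\rho\in[\eps_0/2,\eps_0]$ with $\mu(t-\rho^2,x)\leq1$, so Lemma \ref{smoothing} applies.

(iii) The average of $|u|$ on $B(x,d)$ is $O(1+(\mu/d)^{1/2})$. Thus $|\psi_d*u(x)|\lesssim(M/d)^{1/2}$ at some time in $I$. From $\dd_tu=\Delta u-\mathbb P\div(u\otimes u)$ we get
\[
|\dd_t\psi_d*u(x)|\lesssim d^{-2}\big(1+(\mu/d)^{1/2}\big)+d^{-1}+d^{-2}\mu.
\]
The integral of this over $I$ is $\lesssim(Md)^{-1}(M/d)^{1/2}+M^{-1}+d^{-1}\lesssim(M/d)^{1/2}$. Conclude with \eqref{bs1}.
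\end{proof}

\subsection{The vorticity front}

\begin{prop}\label{front}
Let $1\leq\ell\leq a/100$ and $S=\{||x|-a|\leq20\ell\}$. Suppose that $|\omega|<(a+5\ell)^{-2}$ on $I\times B(0,a-\ell)$ for a compact interval $I$. Define
\[
\xi(t)=\min\Big(a+5\ell,\ \inf_{x\in\Rt}\big(|x|+|\omega(t,x)|^{-1/2}\big)\Big).
\]
Then $\xi:I\to[a-\ell,a+5\ell]$ is Lipschitz, and $\xi'\geq-CN_S$ almost everywhere, with $C$ absolute.
\end{prop}

\begin{proof}
By definition,
\begin{equation}\label{behind}
|\omega(t,x)|\leq(\xi(t)-|x|)^{-2}\qquad\text{for }|x|<\xi(t).
\end{equation}
Write $v=|\omega|^{-1/2}$. Only points with $a-\ell<|x|<a+5\ell$ and $v<6\ell$ can have $|x|+v<a+5\ell$. This gives the range of $\xi$, and also its Lipschitz continuity, since $\omega$ is smooth.

Consider an interior time at which $\xi$ is differentiable. If $\xi=a+5\ell$, then $\xi'=0$. Otherwise the infimum is attained at some $x$, and at that point
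\[
\xi'=\dd_tv,\qquad|\grad v|=1,\qquad\Delta v\geq-2/|x|.
\]
By \eqref{vorticity}, $\dd_t|\omega|\leq\Delta|\omega|-u\cdot\grad|\omega|+|\grad u||\omega|$ near $x$. Substituting $|\omega|=v^{-2}$ gives
\[
\xi'\geq-\frac3v-\frac2{|x|}-|u|-\frac v2|\grad u|.
\]
Let $N=N_S(t)$. Since $v\geq1/(2N)$, the first three terms are $O(N)$. The ball $B(x,v/2)$ lies in $S$, and $|\omega|\leq4v^{-2}$ on it by \eqref{behind}. Apply \eqref{bs2} on this ball with $2^n\sim(4Nv)^3$, so that $n\lesssim Nv$. This gives $|\grad u(x)|\lesssim N/v+nv^{-2}\lesssim N/v$, so the last term is $O(N)$ as well.
\end{proof}

\section{Carleman estimates}\label{carleman}

Both of our estimates come from the usual commutator identity for the conjugated heat operator; compare \cite{ess} and \cite[Lemma 4.1]{tao}. In this section $\omega$ denotes any smooth vector field.

\begin{lemma}\label{general}
Let $0\leq\chi\in C_c^\infty((t_1,t_2]\times\Rt)$. Suppose that on the support of $\chi$ the field $\omega$ obeys \eqref{ineq}, and the smooth weight $\phi$ obeys $\grad^2\phi\geq-B^2$ and
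\[
\mathcal Q:=\phi_{tt}+4\grad\phi\cdot\grad\phi_t+4\grad^2\phi(\grad\phi,\grad\phi)-\Delta^2\phi\geq200B^2\big(|\phi_t|+|\grad\phi|^2+B^2\big).
\]
Put $W=\phi_t+|\grad\phi|^2$ and $\mathcal E=(|\chi_t|+|\Delta\chi|+B|\grad\chi|)|\omega|+2|\grad\chi||\grad\omega|$. Then
\[
B^4\iint e^{2\phi}|\chi\omega|^2\leq\iint e^{2\phi}\mathcal E^2+\int e^{2\phi}|W||\chi\omega|^2dx\Big|_{t=t_2}.
\]
\end{lemma}

\begin{proof}
Let $v=\chi\omega$, $z=e^\phi v$, $f=e^\phi(\dd_t-\Delta)v$, and $\mathcal S=\Delta+W$. Then $\dd_tz=\mathcal Sz-2\grad\phi\cdot\grad z-(\Delta\phi)z+f$. Integration by parts gives, with norms and products in $L^2_x$,
\[
\frac d{dt}\langle\mathcal Sz,z\rangle=\int\big(4\grad^2\phi(\grad z,\grad z)+\mathcal Q|z|^2\big)+2\|\mathcal Sz\|^2+2\langle\mathcal Sz,f\rangle.
\]
The last two terms are at least $\|\mathcal Sz\|^2-\|f\|^2$. Expanding $\|\mathcal Sz+10B^2z\|^2\geq0$ yields
\[
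\|\mathcal Sz\|^2\geq20B^2\|\grad z\|^2-\int(20B^2W+100B^4)|z|^2.
\]
Since $e^{2\phi}|\grad v|^2\leq2|\grad z|^2+2|\grad\phi|^2|z|^2$, the hypotheses on $\phi$ imply
\[
\frac d{dt}\langle\mathcal Sz,z\rangle\geq8\int e^{2\phi}\big(B^2|\grad v|^2+B^4|v|^2\big)-\|f\|^2.
\]
By \eqref{ineq}, $|f|^2\leq3e^{2\phi}(B^2|\grad v|^2+B^4|v|^2+\mathcal E^2)$. Integrate in time and use $\langle\mathcal Sz,z\rangle\leq\int W|z|^2$ at $t_2$.
\end{proof}

What matters in the next two estimates is that the exponent is linear in the distance to the boundary.

\begin{prop}[Backward uniqueness]\label{backward}
Let $B\geq1$ and $0<T\leq1$, and let $a$ be large in terms of $B$. Suppose that $\omega$ obeys \eqref{ineq} and $|\omega|\leq1$ on $[0,T]\times B(0,a)$, and that $|\omega(T)|\leq e^{-a^2}$ on $B(0,a)$. Then on this cylinder
\[
|\omega(t,x)|\leq a^{O(1)}\exp\big(-ct(a^2-|x|^2)\big),\qquad c=c(B)>0.
\]
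\end{prop}

\begin{proof}
Set $\lambda=400B^2$, $\beta=\frac12e^{-\lambda}$, $b(t)=\beta(e^{\lambda t}-1)$, $h=a^2-|x|^2$, and $\phi=bh$. Then $b\leq\frac12$ and $b'\geq\lambda b$. Hence $\grad^2\phi\geq-1$ and
\[
\mathcal Q=\lambda b'h+(16bb'-32b^3)|x|^2\geq\lambda(\phi_t+|\grad\phi|^2).
\]
Where $h\geq1/\beta$ we also have $\phi_t\geq\lambda\geq B^2$, so Lemma \ref{general} applies there.

Choose $\chi$ supported in $\{h\geq1/\beta,\ t\geq a^{-2}\}$, equal to $1$ on $\{h\geq2/\beta,\ t\geq2a^{-2}\}$, and with derivatives of size $a^{O(1)}$. By (F3), $\mathcal E\leq a^{O(1)}$, and $\phi=O_B(1)$ where $\mathcal E\neq0$. At $t=T$ we have $e^\phi|\omega|\leq1$. Therefore $\iint e^{2\phi}|\chi\omega|^2\leq a^{O(1)}$.

If $\phi(t,x)$ exceeds a large constant, then $\chi=1$ on $Q(t,x;1/a)$ and $\phi$ varies by $O_B(1)$ there. So (F3) gives $|\omega(t,x)|\leq a^{O(1)}e^{-\phi(t,x)}$. At the other points this bound is trivial.
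\end{proof}

\begin{prop}[Unique continuation]\label{sideways}
There is an absolute constant $C_1$ with the following property. Let $\omega$ obey \eqref{ineq} on $[-s,s]\times\{a-h\leq|x|\leq a\}$, and write $\delta=(a-|x|)/h$. Suppose that
\[
h\leq a/C_1,\qquad k\geq C_1(1+h^2B^2+h^2/s),
\]
and that $|\omega|\leq e^{-k}$ where $\delta\geq\frac12$. Let $P\geq2$ be an upper bound for $|\omega|$, $a$, $k$, $s$, $1/s$, and $1/h$. Then for $\delta\leq\frac12$,
\[
|\omega(t,x)|\leq P^{O(1)}\exp\Big(-\frac k2\Big(\delta-\frac{8t^2}{s^2}\Big)\Big).
\]
\end{prop}

\begin{proof}
We may increase $B$ so that $B^2=10^{-4}k/h^2$. Take $\phi=\frac k2(\delta+\delta^2-8t^2/s^2)$. Then $\phi\leq k$, $\Delta^2\phi=0$, $|\phi_t|\leq8k/s$, and $\frac k{2h}\leq|\grad\phi|\leq\frac{3k}{2h}$. The Hessian has radial eigenvalue $k/h^2$ and tangential eigenvalues $-|\grad\phi|/|x|\geq-B^2$. Thus
\[
\mathcal Q\geq\frac{k^3}{h^4}-\frac{8k}{s^2}\geq\frac{k^3}{2h^4},\qquad|\phi_t|+|\grad\phi|^2+B^2\leq\frac{3k^2}{h^2},
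\]
and Lemma \ref{general} applies.

Choose $\chi$ supported in $\{\frac1k\leq\delta\leq\frac56,\ |t|\leq\frac34s\}$ and equal to $1$ on $\{\frac2k\leq\delta\leq\frac23,\ |t|\leq\frac12s\}$. By (F3) at scale $h/k$, we have $\mathcal E\leq P^{O(1)}$ everywhere and $\mathcal E\leq P^{O(1)}e^{-k}$ for $\delta\geq\frac23$. On the rest of the support of $\mathcal E$ we have $\phi\leq2$. Hence $\iint e^{2\phi}|\chi\omega|^2\leq P^{O(1)}$.

If $\delta\leq\frac12$ and $\phi(t,x)\geq10$, then $\chi=1$ on $Q(t,x;h/k)$ and $\phi$ varies by $O(1)$ there. We conclude by (F3) as before.
\end{proof}

\section{Proof of Theorems \ref{regtheorem} and \ref{blowuptheorem}}\label{theorems}

Fix $0<\eps<\frac1{100}$ and let $R$ be large in terms of $\eps$. In the next two propositions $u$ and $V$ are classical on $[0,1]$, $|V|\leq1$, and
\begin{equation}\label{small}
\int_{B(x_0,3R)}|u(1,x)|\,dx\leq\exp(-R^{2+\eps}).
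\end{equation}
We call a set \emph{regular after time $t_0$} if $|u|+|\grad u|\leq C_*$ on it for all $t\in[t_0,1]$. Here $C_*$ is a sufficiently large absolute constant.

\begin{prop}[Crossing a shell]\label{cross}
Let $B(y,a)\subset B(x_0,3R)$ be regular after time $t_0\in[\frac14,\frac12]$. Suppose that
\[
R^\eps\leq\ell\leq m,\qquad\tau:=R^{2\eps}(m/a)^{1/2}\leq\tfrac14,
\]
and let $S=\{||x-y|-a|\leq20\ell\}$.
\begin{enumerate}
\item[(i)] If $\int_0^1\mu_S\leq m$, then $|\omega|\leq\ell^{-2}$ on $B(y,a+4\ell)$ at some time in $[t_0,t_0+\tau]$.
\item[(ii)] If $\int_0^1\mu_S\leq R^{-\eps}\ell$, then $B(y,a+\ell)$ is regular after time $t_0+\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $y=0$ and put $\Lambda=\tau a=R^{4\eps}m/\tau$. Note that $m\leq R^{-4\eps}a$ and $\tau\geq R^{-1}$. In both parts we have $\int_0^1\mu_S\leq m$.

\emph{Step 1: smallness inside the ball.} By (F2), $u(1)$ is bounded in $C^2(B(0,a-\frac12))$. Interpolating with \eqref{small} gives $|\omega(1)|\leq e^{-a^2}$ on $B(0,a-1)$. Proposition \ref{backward}, applied to $\omega/(2C_*)$ on $[t_0,1]\times B(0,a-1)$, then gives
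\begin{equation}\label{inside}
|\omega|\leq e^{-c\Lambda\ell}\qquad\text{on }[t_0+\tfrac\tau4,1]\times B(0,a-\ell).
\end{equation}
So Proposition \ref{front} applies on $[t_0+\frac\tau4,1]$. We claim that
\begin{equation}\label{claim}
\xi(t)=a+5\ell\qquad\text{for some }t\in J=[t_0+\tfrac\tau4,t_0+\tfrac{3\tau}4].
\end{equation}
In Steps 2 and 3 we assume that this fails and derive a contradiction.

\emph{Step 2: a good time.} By Proposition \ref{front} and Lemma \ref{speed}(i), $\int_J(|\xi'|+\mu_S+N_S)\lesssim m$. Let $M=Cm/\tau$ with $C$ a large absolute constant, so that $\Lambda\sim R^{4\eps}M$. The Hardy--Littlewood maximal inequality provides $t_1$ in the middle half of $J$ such that
\begin{equation}\label{good}
\int_{t_1-s}^{t_1+s}(|\xi'|+\mu_S+N_S)\,dt\leq\frac{Ms}{100}\qquad\text{for all }0<s\leq\frac\tau8.
\end{equation}
In particular $N_S(t_1)\leq M/200$. Write $\xi_1=\xi(t_1)$, and let $x_1$ attain the infimum that defines it. Then $x_1\in S$ and $\xi_1-|x_1|=|\omega(t_1,x_1)|^{-1/2}$ lies between $1/(2N_S(t_1))$ and $6\ell$. Therefore
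\begin{equation}\label{touch}
|x_1|\leq\xi_1-8/M,\qquad|\omega(t_1,x_1)|\geq(6\ell)^{-2}.
\end{equation}

Next let $8/M\leq d\leq6\ell$ and $|t-t_1|\leq d/(16M)$. By \eqref{good}, $\xi(t)\geq\xi_1-d/8$. By \eqref{behind}, $|\omega|\lesssim d^{-2}$ for $|x|\leq\xi_1-d/4$. Lemma \ref{speed}(iii), with radius $d/8$, gives $|u|\lesssim(M/d)^{1/2}$ at these times for $x\in S$ with $|x|\leq\xi_1-3d/8$. Now apply (F2) at a scale equal to a small multiple of $(d/M)^{1/2}\leq d$. We conclude that \eqref{ineq} holds with $B^2\sim M/d$ on
\begin{equation}\label{wedge}
\Big\{|t-t_1|\leq\frac d{32M},\quad a-19\ell\leq|x|\leq\xi_1-\frac d2\Big\}.
\end{equation}

\emph{Step 3: approaching the front.} Choose a geometric sequence $6\ell=d_0>\dots>d_n=8/M$ with ratio in $[R^{-\eps},R^{-\eps/2}]$. Since $R^\eps\leq d_0/d_n\leq R^3$, this is possible with $n=O(1/\eps)$. Let $s_i=R^{-2\eps}d_i/M$. We show by induction that
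\begin{equation}\label{induct}
|\omega|\leq e^{-c_i\Lambda d_i}\qquad\text{for }|t-t_1|\leq s_i,\quad|x|\leq\xi_1-d_i,
\end{equation}
where $c_0>0$ is absolute and $c_{i+1}=c_i/32$. The case $i=0$ follows from \eqref{inside}.

Given \eqref{induct} for some $i<n$, we apply Proposition \ref{sideways}, centered at time $t_1$, with outer radius $\xi_1-d_{i+1}/2$ and with
\[
h=2d_i,\qquad s=s_i,\qquad k=c_i\Lambda d_i,\qquad P=R^{O(1)}.
\]
The region in question lies in \eqref{wedge} with $d=d_{i+1}$, and its inner half is covered by \eqref{induct}. The size conditions hold because $\ell\leq R^{-4\eps}a$ and
\[
1+h^2B^2+h^2/s\lesssim R^{2\eps}Md_i,\qquad k\sim c_iR^{4\eps}Md_i.
\]
Put $\vartheta=d_{i+1}/d_i$. For $|x|\leq\xi_1-d_{i+1}$ and $|t-t_1|\leq s_{i+1}$ we have $\delta\geq\vartheta/4$ and $8(t-t_1)^2/s^2\leq8\vartheta^2\leq\vartheta/8$. At such points
\[
|\omega|\leq R^{O(1)}\exp(-c_i\Lambda d_{i+1}/16).
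\]
As $\Lambda d_{i+1}\gtrsim R^{4\eps}$, the power of $R$ can be absorbed, and the induction is complete.

For $i=n$, \eqref{induct} and the first part of \eqref{touch} give $|\omega(t_1,x_1)|\leq\exp(-R^{3\eps})$. This contradicts the second part of \eqref{touch}. Hence \eqref{claim} holds, and (i) follows from \eqref{behind}.

\emph{Step 4: proof of \textup{(ii)}.} By \eqref{claim}, Proposition \ref{front}, and Lemma \ref{speed}(i), we have $\xi\geq a+4\ell$ on $[t_0+\frac{3\tau}4,1]$. At these times $|\omega|\leq\ell^{-2}$ on $B(0,a+3\ell)$. Lemma \ref{speed}(iii), with $I=[0,1]$ and $d=M=\ell$, then gives $|u|\lesssim1$ for $a-\ell\leq|x|\leq a+2\ell$. Let $t\geq t_0+\tau$ and $a\leq|x|\leq a+\ell$. By (F2), $|\grad\omega(t)|\leq R^{O(1)}$ on $B(x,1)$. So \eqref{bs2}, with $d=1$ and $n\sim\log R$, gives $|\grad u(t,x)|\lesssim1+\ell^{-2}\log R\lesssim1$. The constants in these bounds for $u$ and $\grad u$ do not depend on $C_*$, which proves (ii).
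\end{proof}

\begin{prop}[Sweeping out a ball]\label{sweep}
If $\int_0^1(E_{x_0,R}+D_{x_0,R})\,dt\leq\mathcal M:=R^{\frac12-6\eps}$, then $B(x_0,R)$ is regular after time $\frac12$.
\end{prop}

\begin{proof}
Let $\nu$ be the measure on $B(x_0,5R)$ with density $\int_0^1(|w|^2+|\grad w|^2)\,dt$. Its mass is $O(\mathcal M)$. By the maximal inequality there is $y\in B(x_0,R)$ with
\begin{equation}\label{center}
\nu(B(y,s))\lesssim\mathcal M\min(1,s/R)^3\qquad\text{for all }s>0.
\end{equation}
Write $S(a,L)=\{||x-y|-a|\leq L\}$ and $\theta=R^{-2\eps}$. For $0\leq a\leq2R$ and $1\leq L\leq R$ we claim:
\begin{equation}\label{shellmass}
\text{if }\nu(S(a,L'))\leq\theta L'\text{ for all }L'\geq L,\text{ then }\int_0^1\sup_{S(a,L)}\mu\,dt\lesssim\theta L.
\end{equation}
Indeed, let $x\in S(a,L)$ and split the integral defining $\mu(t,x)$. On $B(x,L)\subset S(a,2L)$ we use \eqref{hardy}. For $L\leq\rho\leq R$, the part of $B(x,R)$ where $\rho<|z-x|\leq2\rho$ lies in $S(a,3\rho)\cap B(x_0,5R)$. The exterior of $B(x,R)$ contributes $O(R^{-2}E_{x_0,R})$. None of the resulting bounds depends on $x$, and their time integrals add up to $O(\theta L+\theta/L+\mathcal MR^{-2})$. This proves \eqref{shellmass}.

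Call a radius $a$ \emph{clear} if $\nu(S(a,L))\leq\theta L$ for all $L\geq1$. In that case $S(a,1)$ is regular after time $\frac14$, by \eqref{shellmass} and Lemma \ref{speed}(ii).

If $a$ is not clear, choose $L=L(a)\geq1$ such that $\nu(S(a,L))>\theta L$, while $\nu(S(a,L'))\leq\theta L'$ for all $L'\geq2L$. Then $L\lesssim\mathcal M/\theta$. Also $L<a$, for otherwise \eqref{center} would give $\theta L\lesssim\mathcal ML/R$. Set $\ell(a)=R^{2\eps}L$, so that $20\ell(a)\leq R$. By \eqref{shellmass},
\[
\int_0^1\mu_{S(a,20\ell(a))}\,dt\lesssim1+\theta\ell(a)\lesssim R^{-2\eps}\ell(a).
\]
Thus the hypothesis on $\mu_S$ in Proposition \ref{cross}(ii) holds with $m=\ell=\ell(a)$. The corresponding delay satisfies
\[
\tau(a)\leq R^{3\eps}L(a)a^{-1/2}.
\]

Starting from the clear radius $a_0=0$, put $a_{i+1}=a_i+1$ if $a_i$ is clear, and $a_{i+1}=a_i+\ell(a_i)$ otherwise. Stop on reaching or passing $2R$. Consider those $a_i\in[s,2s)$ which are not clear. The intervals $[a_i,a_i+L(a_i))$ are disjoint. The Vitali covering lemma, applied to the intervals $[a_i-L(a_i),a_i+L(a_i)]\subset[0,4s]$, and \eqref{center} give
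\[
\sum L(a_i)\lesssim\theta^{-1}\nu(B(y,4s))\lesssim R^{2\eps}\mathcal M(s/R)^3.
\]
Summing over dyadic $s\leq2R$, the total of the delays is $O(R^{5\eps}\mathcal MR^{-1/2})=O(R^{-\eps})$, which is less than $\frac14$. We may therefore apply Proposition \ref{cross}(ii) at each $a_i$ that is not clear, in turn. It follows that $B(y,2R)\supset B(x_0,R)$ is regular after time $\frac12$.
\end{proof}

We now specify the parameters. Fix $\kappa'\in(\kappa_q,\kappa)$ and let $R=A^{\kappa'/2}$. Take $\eps$ small in terms of $q$, $\kappa'$, and $\kappa$; in particular $R^{2+\eps}\leq A^\kappa$. Then take $A$ large in terms of all of these.

\begin{prop}\label{main}
Let $u$ be classical on $[-1,1]$ and satisfy \textup{(A)}, \textup{(B)}, or \textup{(C)}, with $x_0$ arbitrary in the first two cases. If \eqref{small} holds, then $|\grad^ju(1,x_0)|\lesssim1$ for all $j$. In case \textup{(C)} the same bounds hold throughout $B(x_0,1)$.
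\end{prop}

\begin{proof}
Consider first case (C), and case (A) with $q\leq\frac72$. By the definition of $\kappa_q$, the quantity in Proposition \ref{decomposition} satisfies $\mathcal D\leq R^{\frac12-7\eps}$. Proposition \ref{sweep} and (F2) give the result.

In the remaining cases a single shell has to be crossed. Let $\beta=\max(2,1/\alpha)$, with $\alpha$ as in Lemma \ref{weighted}, and note that $\beta\leq\kappa_q/2$. Set
\[
\ell=R^\eps A^\beta,\qquad m=R^{1-5\eps}\geq\ell.
\]
For $r(x)\geq\ell$ and all times, \eqref{morrey} gives
\begin{equation}\label{offaxis}
\int\frac{|u(z)|^2}{\langle z-x\rangle^2}dz\lesssim A^2\sum_{\rho\geq1}\rho^{-1}\min(1,\rho/\ell)^{2/\beta}\lesssim R^{-2\eps/\beta}\log R.
\end{equation}
By Lemma \ref{smoothing} with $V=0$ and $\rho=1$, the set $\{r\geq\ell\}$ is regular after time $0$, with bounds on all derivatives. (Regularity away from the axis was first exploited in \cite{palasek}.) We may therefore assume $r(x_0)<\ell$.

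Let $y$ be the point with $r(y)=R+\ell$ on a horizontal ray from the axis through $x_0$. Then $|x_0-y|\leq R+\ell$, and $B(y,R)$ lies in $\{r\geq\ell\}\cap B(x_0,3R)$. Let $S=\{||x-y|-R|\leq20\ell\}$. We check that $\int_0^1\mu_S\leq m$ for a suitable $V$.

In case (B), and in case (A) with $q\leq6$, we have $\mathcal D\leq A^{\kappa_q/2}\leq R^{1-6\eps}$. So Proposition \ref{decomposition} and \eqref{mubound} suffice.

In case (A) with $q>6$ we have $\beta=2$, and we take $V=0$. On $\{r\geq2\ell\}$ we have $\mu\lesssim1$, by \eqref{offaxis} and the bound on $u$. The rest of $S$ lies in $B(x_0,\rho)$ with $\rho\sim(R\ell)^{1/2}$. By \eqref{morrey}, $E_{x_0,\rho}(0)\lesssim A^2\rho$, which is much smaller than $\rho^2$. Lemma \ref{energy} and \eqref{mubound} give
\[
\int_0^1\mu_S\lesssim A^2\rho\sim A^3R^{(1+\eps)/2}.
\]
This is less than $m$ because $\kappa'>12$.

Now apply Proposition \ref{cross}(i) with $a=R$ and $t_0=\frac14$. At some time $t_1\leq\frac12$ we have $|\omega|\leq\ell^{-2}$ on $B(x_0,3\ell)$. By \eqref{bs1} and \eqref{morrey}, $|u(t_1)|\lesssim A/\ell$ on $B(x_0,2\ell)$. Using \eqref{morrey} outside this ball,
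\[
\int\frac{|u(t_1,z)|^2}{|z-x_0|^2}dz\lesssim\frac{A^2}\ell\leq R^{-\eps}.
\]
Lemma \ref{smoothing}, with $V=0$ and $\rho^2=1-t_1$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regtheorem}]
After adjusting $C$, we may assume that $A$ is large. Fix $t$, and in cases (A) and (B) fix an arbitrary $x_0$. Let $\rho_k=2^{-k}t^{1/2}$. By \eqref{count},
\[
\sum_{k\geq1}\Big(\rho_k^{-2}\int_{B(x_0,3R\rho_k)}|u(t)|\Big)^q\lesssim(R^2A)^q.
\]
So the expression in parentheses is at most $\exp(-R^{2+\eps})$ for some
\[
k\lesssim(R^2A)^q\exp(qR^{2+\eps})\leq\exp(O(A^\kappa)).
\]
The rescaled solution $(s,x)\mapsto\rho_ku(t+\rho_k^2(s-1),\rho_kx)$ is defined for $s\in[-1,1]$ and obeys the same critical bound. It satisfies \eqref{small} about the point $x_0/\rho_k$. Proposition \ref{main} gives
\[
|\grad^ju(t,x_0)|\lesssim\rho_k^{-1-j}=2^{k(j+1)}t^{-\frac{j+1}2}.
\]
In case (C) this holds on all of $B(x_0,\rho_k)$. The theorem follows.
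\end{proof}

\begin{proof}[Proof of Theorem \ref{blowuptheorem}]
Suppose that the limit superior is finite, and choose $\kappa\in(\kappa_q,1/c)$. Apply Theorem \ref{regtheorem} on $[t_0,t]$, with $t_0$ fixed and close to $T_*$. Since $c\kappa<1$, we get $|u(t)|\leq G(t)$ on $B(x_0,1/G(t))$, where $1\leq G(t)\leq(T_*-t)^{-o(1)}$. In the first part of the theorem this holds for every $x_0$. Together with the energy inequality, it gives
\[
\int\frac{|u(t,z)|^2}{|z-x|^2}dz\lesssim G(t)+G(t)^2\|u(0)\|_{L^2}^2\qquad\text{for }|x-x_0|\leq\frac1{2G(t)}.
\]
Fix $t$ so close to $T_*$ that this integral is at most $\eps_0(T_*-t)^{-1/2}$. Lemma \ref{smoothing} with $V=0$ yields $|u(t',x)|\lesssim(t'-t)^{-1/2}$ for these $x$ and all $t'\in(t,T_*)$. Thus $u$ is bounded near $(T_*,x_0)$, and in the first part the bound is uniform in $x_0$. Since a bounded classical solution can be continued, we have a contradiction in both parts.
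\end{proof}

\end{document}
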